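\documentclass[10pt,reqno]{article}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\Bn}{\mathbf{n}}
\newcommand{\Bt}{\mathbf{t}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\pf}{\medskip\noindent{\sl Proof}. \ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{A short derivation of the singular term of the electric potential between two adjacent disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the conductivity equation in the plane with two nearly touching disks of constant conductivities. Lim and Yu showed that the solution is the sum of the background potential, an explicit term built from the Lerch transcendent, and a remainder whose gradient is bounded uniformly in the distance and in the conductivities. We give a short, self-contained proof. The solution and the Lerch term satisfy the same functional equation up to a small error, and one elementary estimate for that equation bounds their difference. The proof treats conducting and insulating disks and all harmonic background potentials together, and it uses no earlier gradient estimate.
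\end{abstract}

\section{Introduction}

We study the concentration of the electric field between two disks in $\RR^2$ that almost touch. A point $\Bx=(x,y)$ is identified with $z=x+iy$. For $j=1,2$, the disk $B_j$ has center $c_j$, radius $r_j$ and conductivity $k_j\in(0,\infty)\setminus\{1\}$. Put $\sigma=k_j$ in $B_j$ and $\sigma=1$ elsewhere. Given an entire harmonic function $H$, the potential $u$ solves
\begin{equation}\label{cond}
\begin{cases}
\nabla\cdot\sigma\nabla u=0 &\mbox{in }\RR^2,\\
u(\Bx)-H(\Bx)=O(|\Bx|^{-1}) &\mbox{as }|\Bx|\to\infty .
\end{cases}
\end{equation}
Thus $u$ is continuous, harmonic off the two circles, and $C^1$ up to each circle from either side, with
\begin{equation}\label{trans}
\p_\nu u\big|^+=k_j\,\p_\nu u\big|^-\quad\mbox{on }\p B_j .
\end{equation}
Here $\nu$ is the outward normal, $+$ marks the exterior limit and $-$ the interior one. The radii are fixed, and the question is how $\nabla u$ behaves when $\ep:=\mathrm{dist}(B_1,B_2)$ is small. We assume $0<\ep\le\ep_0$ for an arbitrary fixed $\ep_0$.

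As long as the conductivities stay away from $0$ and $\infty$, the field remains bounded; see Bonnetier and Vogelius \cite{BV} and Li and Vogelius \cite{LV}. Otherwise it can be as large as $\ep^{-1/2}$. For disks, bounds that are sharp in both $\ep$ and $k_j$ are due to Ammari, Kang and Lim \cite{AKL} and Ammari, Kang, Lee, Lee and Lim \cite{AKLLL}. Ammari, Kang, Lee, Lim and Zribi \cite{AKLLZ} proved that only the linear part of $H$ at the gap can cause blow-up. Higher derivatives were estimated by Dong and Li \cite{DL} using a Green's function, and by Ji and Kang \cite{JK} using the Neumann--Poincar\'e spectrum. The singular term itself was found by Kang, Lim and Yun \cite{KLY} for extreme conductivities, and by Lim and Yu \cite{LY} for finite ones.

Our aim is a simple proof of the theorem of Lim and Yu. Its statement needs some notation. Let
$$R_j(z)=c_j+\frac{r_j^2}{\overline{z-c_j}}$$
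be the reflection in $\p B_j$, and let $p_1\in B_1$ and $p_2\in B_2$ be the fixed points of $R_1\circ R_2$. We write $p$ for the midpoint of the shortest segment joining the disks, $\Bn$ for the unit vector pointing from $p_1$ to $p_2$, and $\Bt$ for $\Bn$ rotated by $\pi/2$. Set
$$r_*=\sqrt{\frac{2r_1r_2}{r_1+r_2}},\qquad \tau_j=\frac{k_j-1}{k_j+1},\qquad \tau=\tau_1\tau_2,\qquad \beta=\frac{r_*(-\ln\tau)}{4\sqrt\ep},$$
$$c_\Bn=r_*^2\,\nabla H(p)\cdot\Bn,\qquad c_\Bt=r_*^2\,\nabla H(p)\cdot\Bt .$$
We always take $k_1,k_2$ on the same side of $1$, so that $0<\tau<1$. The bipolar coordinates $(\xi,\theta)$ and the numbers $\xi_1,\xi_2$ are given by
$$w=e^{\xi+i\theta}=\frac{z-p_1}{p_2-z},\qquad \xi_1=\ln\frac{|p_2-c_1|}{r_1},\qquad \xi_2=\ln\frac{|p_1-c_2|}{r_2}.$$
For $|\zeta|<1$ let
\begin{equation}\label{Ldef}
L(\zeta)=L(\zeta;\beta)=-\int_0^1\frac{\zeta t^\beta}{1+\zeta t}\,dt ,
\end{equation}
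which equals $-\zeta\,\Phi(-\zeta,1,\beta+1)$ for the Lerch transcendent $\Phi$. The singular function of \cite{LY} is
\begin{equation}\label{qdef}
q(\Bx;\beta,\tau_1,\tau_2)=\frac12
\begin{cases}
(\tau_1+\tau)L(e^{-2\xi_1}/w)-(\tau_2+\tau)L(e^{-2\xi_2}w)&\mbox{outside }B_1\cup B_2,\\[1mm]
(\tau_1+\tau)L(\bar w)-(\tau_2+\tau)L(e^{-2\xi_2}w)&\mbox{in }B_1,\\[1mm]
(\tau_1+\tau)L(e^{-2\xi_1}/w)-(\tau_2+\tau)L(1/\bar w)&\mbox{in }B_2 .
\end{cases}
\end{equation}

From now on, $C$ and the constants in $O(\cdot)$ depend only on $r_1,r_2,\ep_0$. In particular, they do not depend on $\ep$, $k_1$, $k_2$ or $H$. We denote by $\|H\|$ the supremum of $|\nabla H|+|\nabla^2H|$ over the convex hull of $B_1\cup B_2$. It stays bounded as the disks approach each other within a bounded region.

We prove the following two statements, which are Theorems 1.1 and 1.2 in the arXiv version of \cite{LY}. In both, the bound also holds for the interior and exterior limits of $\nabla u_b$ on the circles.

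\begin{theorem}\label{thm1}
If $k_1,k_2>1$, then the solution of \eqref{cond} satisfies
$$u=c_\Bn\Re\{q(\cdot\,;\beta,\tau_1,\tau_2)\}+H+u_b,\qquad \|\nabla u_b\|_{L^\infty(\RR^2)}\le C\|H\| .$$
\end{theorem}

\begin{theorem}\label{thm2}
If $0<k_1,k_2<1$, then the solution of \eqref{cond} satisfies
$$u=c_\Bt\Im\{q(\cdot\,;\beta,-\tau_1,-\tau_2)\}+H+u_b,\qquad \|\nabla u_b\|_{L^\infty(\RR^2)}\le C\|H\| .$$
\end{theorem}

\noindent{\sl Proof of both theorems}. \ Let $\Pi_j:\RR^2\to\overline{B_j}$ be the identity on $\overline{B_j}$ and $R_j$ elsewhere. By \eqref{qsplit} and Lemma \ref{lem:rep},
$$u_b=\mbox{const}-\sum_{j=1}^2(\tau_j\phi_j+v_j)\circ\Pi_j ,$$
where $\phi_j$ and $v_j$ are the functions on $\overline{B_j}$ defined in \eqref{phidef} and \eqref{vdef}. Proposition \ref{prop:main} gives $|\nabla(\tau_j\phi_j+v_j)|\le C\|H\|$ on $\overline{B_j}$. Composition with $\Pi_j$ preserves this bound, because outside $B_j$ the differential of $R_j$ has norm $r_j^2/|z-c_j|^2\le1$.
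\qed

The idea behind Proposition \ref{prop:main} is as follows. Let $T=R_1\circ R_2$ and $\Tcal f=(f\circ T)\,T'$. In $B_1$, the complex gradient of $u$, suitably normalized, solves an equation $(I-\tau\Tcal)f=g$ in which $g$ is nearly constant close to the gap. The map $T$ is the time-one map of a M\"obius flow $T^s$, and the derivative of $L(w)$ is essentially a multiple of $\int_0^\infty\tau^s(T^s)'\,ds$. This integral solves the same kind of equation, since
\begin{equation}\label{idea}
(I-\tau\Tcal)\int_0^\infty\tau^s(T^s)'\,ds=\int_0^1\tau^s(T^s)'\,ds .
\end{equation}
Every error that occurs is of order $|z-p|+\sqrt\ep+(1-\tau)$, and Lemma \ref{lem:sum} shows that a right-hand side of this size gives a uniformly bounded solution.

The proof in \cite{LY} relies on \cite{AKLLZ} to reduce to linear $H$, and on the known gradient bound to handle $\tau<1/2$. It then separates variables, resums the Fourier series, and compares the new series with integrals by counting sign changes. Finally it adjusts the argument and the parameter of the Lerch function, in each of three regions. Here \eqref{idea} and Lemma \ref{lem:sum}, used in one disk, replace all of these steps. For fixed radii, the two imported results become consequences (Corollary \ref{cor}).

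Several of our ingredients are known. Lemma \ref{lem:rep} is the classical method of images, used for this problem in \cite{AKL,DL}; for its formulation by functional equations see Mityushev \cite{M}. The iterates of $T$ are computed from its fixed points in \cite{DL}. An estimate of the type used in Lemma \ref{lem:sum} was proved by Kim and Lim \cite[Section 3.3]{KL}, who used it to carry the result of \cite{AKLLZ} over to a core-shell geometry. The replacement of discrete images by a continuous distribution goes back to McPhedran, Poladian and Milton \cite{MPM}, and the Lerch term is written as a potential of line charges in \cite{KL}. What we add is the use of \eqref{idea}, which allows one estimate to control all the errors.

Section 2 introduces the flow $T^s$ and proves the two facts we need about $I-\tau\Tcal$. Section 3 derives the functional equation for $u$. In Section 4 we compare $u$ with the singular function.

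\section{Preliminary}

\subsection{Bipolar coordinates}

There is exactly one $\alpha>0$ with
$$\ep=\sum_{j=1}^2\Bigl(\sqrt{r_j^2+\alpha^2}-r_j\Bigr),$$
and $\alpha\le C$. By a rotation and a translation we place the centers at $c_j=(-1)^j(r_j^2+\alpha^2)^{1/2}$. Then $\overline{B_1}\subset\{\Re z<0\}$, $\overline{B_2}\subset\{\Re z>0\}$, $|p|\le\ep$, and
\begin{equation}\label{R}
R_j(z)=\frac{c_j\bar z-\alpha^2}{\bar z-c_j},\qquad
\alpha\pm R_j(z)=\frac{(\alpha\pm c_j)(\bar z\mp\alpha)}{\bar z-c_j}.
\end{equation}
So each $R_j$ exchanges $\alpha$ and $-\alpha$. Hence $p_1=-\alpha$, $p_2=\alpha$, $\Bn=(1,0)$, $\Bt=(0,1)$ and $r_je^{\pm\xi_j}=|c_j|\pm\alpha$. From \eqref{R} we get
\begin{equation}\label{wR}
w=\frac{\alpha+z}{\alpha-z},\qquad w\circ R_1=\frac{e^{-2\xi_1}}{\bar w},\qquad w\circ R_2=\frac{e^{2\xi_2}}{\bar w}.
\end{equation}
In particular, $B_1=\{|w|<e^{-\xi_1}\}$ and $B_2=\{|w|>e^{\xi_2}\}$.

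Put $\delta=\xi_1+\xi_2$. Since $\sinh\xi_j=\alpha/r_j$, Taylor's formula gives $\delta=2\alpha/r_*^2+O(\alpha^3)$. Likewise $\ep=\alpha^2/r_*^2+O(\alpha^4)$. The quantities
$$\kappa=\frac{r_*^2\delta}{2\alpha},\qquad \lambda=\frac{r_*\delta}{2\sqrt\ep}$$
are positive and continuous in $\alpha$, so these expansions yield
\begin{equation}\label{kl}
|\ln\kappa|+|\ln\lambda|\le C\alpha^2 .
\end{equation}
In particular, $\alpha$, $\delta$ and $\sqrt\ep$ are comparable.

For $s\ge0$, define the M\"obius map $T^s$ by $w\circ T^s=e^{-2\delta s}w$. It sends $\overline{B_1}$ into itself, $T^s\circ T^t=T^{s+t}$, and $T^1=R_1\circ R_2=T$ by \eqref{wR}. Since $z=\alpha\tanh\frac{\xi+i\theta}2$, the addition formula for $\tanh$ gives
\begin{equation}\label{Ts}
T^s(z)=\frac{z\cosh\delta s-\alpha\sinh\delta s}{d_s},\qquad (T^s)'(z)=\frac1{d_s^2},\qquad d_s=\cosh\delta s-\frac z\alpha\sinh\delta s .
\end{equation}
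Primes always denote derivatives in $z$. We measure the distance to the gap by
$$\rho(z)=|z|+\alpha ,$$
so that $\alpha\le\rho\le C$ on $\overline{B_1}$.

\begin{lemma}\label{lem:flow}
On $\overline{B_1}$ we have
\begin{gather}
|(T^s)'|\le1\quad\mbox{and}\quad\rho\circ T^s\le2\rho\qquad(s\ge0),\label{f1}\\
\sum_{m=0}^\infty|(T^m)'|+\int_0^\infty|(T^s)'|\,ds\le\frac C\rho,\label{f2}\\
|(T^s)'-1|\le C\rho\qquad(0\le s\le1).\label{f3}
\end{gather}
\end{lemma}
\pf
Because $\Re z<0$,
$$|d_s|^2\ge\cosh^2\delta s+\frac{|z|^2}{\alpha^2}\sinh^2\delta s=1+(\alpha^2+|z|^2)\frac{\sinh^2\delta s}{\alpha^2}\ge1+\frac{\rho^2s^2}{C}.$$
The first inequality shows that $|d_s|\ge\cosh\delta s\ge1$. Hence $|T^s(z)|\le|z|+\alpha$, and \eqref{f1} follows. The function $(1+\rho^2s^2/C)^{-1}$ decreases in $s$ and its integral over $(0,\infty)$ is $O(1/\rho)$. Together with $1\le C/\rho$, this gives \eqref{f2}. For $s\le1$, the bounds $|d_s|\ge1$ and $\delta\le C\alpha$ give $|d_s^{-2}-1|\le2|d_s-1|\le C\rho$.
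\qed

\subsection{The Lerch transcendent function}

Both theorems involve $q(\cdot\,;\beta,|\tau_1|,|\tau_2|)$. Define
$$q_1=\tfrac12(|\tau_1|+\tau)L(\bar w)\quad\mbox{on }\overline{B_1},\qquad
q_2=-\tfrac12(|\tau_2|+\tau)L(1/\bar w)\quad\mbox{on }\overline{B_2}.$$
By \eqref{wR}, the three cases in \eqref{qdef} combine into
\begin{equation}\label{qsplit}
q(\cdot\,;\beta,|\tau_1|,|\tau_2|)=q_1\circ\Pi_1+q_2\circ\Pi_2 .
\end{equation}
Recall that $\Tcal f=(f\circ T)\,T'$ for a function $f$ on $\overline{B_1}$.

\begin{lemma}\label{lem:lerch}
The function $S(z)=-\frac{r_*^2}{2}\frac{d}{dz}L(w(z))$ satisfies
$$(I-\tau\Tcal)S=1+O(\rho+1-\tau)\quad\mbox{on }\overline{B_1}.$$
\end{lemma}
\pf
Let $\mu=e^{-2\delta\beta}=\tau^\lambda\in(0,1)$. Substitute $t=e^{-2\delta s}$ in \eqref{Ldef}, and use the identity $w/(1+w)=(z+\alpha)/(2\alpha)$ at the point $T^s(z)$. This gives
\begin{equation}\label{Sint}
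-L(w(z))=\frac\delta\alpha\int_0^\infty\mu^s\bigl(T^s(z)+\alpha\bigr)\,ds,
\qquad\mbox{so}\qquad S=\kappa\int_0^\infty\mu^s(T^s)'\,ds .
\end{equation}
By the chain rule, $\Tcal (T^s)'=(T^{s+1})'$. Thus $\mu\Tcal S$ is the same integral taken over $(1,\infty)$, and
\begin{equation}\label{res}
(I-\tau\Tcal)S=\kappa\int_0^1\mu^s(T^s)'\,ds+(\mu-\tau)\Tcal S .
\end{equation}
The derivative of $t\mapsto\tau^{e^t}$ has the form $-he^{-h}$ with $h>0$, so its modulus is at most $1$. Hence $|\mu-\tau|\le|\ln\lambda|\le C\alpha^2$. Also $|\Tcal S|\le\sup|S|\le C/\alpha$ by \eqref{f1} and \eqref{f2}. So the last term of \eqref{res} is $O(\alpha)$. In the first term we have $\kappa=1+O(\alpha^2)$ by \eqref{kl}, $(T^s)'=1+O(\rho)$ by \eqref{f3}, and $0\le1-\mu^s\le1-\mu\le1-\tau+C\alpha^2$.
\qed

\subsection{Summation lemma}

\begin{lemma}\label{lem:sum}
Let $E$ be a bounded function on $\overline{B_1}$ such that $|(I-\tau\Tcal)E|\le M(\rho+1-\tau)$ for a constant $M$. Then $|E|\le CM$.
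\end{lemma}
\pf
Put $g=(I-\tau\Tcal)E$. Since $|T'|\le1$ and $\tau<1$, we have $\tau^m\Tcal^mE\to0$. Therefore $E=\sum_{m\ge0}\tau^m(g\circ T^m)(T^m)'$. By \eqref{f1} and \eqref{f2},
$$|E|\le2M\rho\sum_{m=0}^\infty|(T^m)'|+M(1-\tau)\sum_{m=0}^\infty\tau^m\le CM .$$
\qed

\section{Representation of $u$ in terms of the reflections}

Define
\begin{equation}\label{phidef}
\phi_j=\frac{u}{1-\tau_j}=\frac{k_j+1}{2}\,u\quad\mbox{on }\overline{B_j}.
\end{equation}

\begin{lemma}\label{lem:rep}
In $\RR^2$ we have $u=H-\tau_1\,\phi_1\circ\Pi_1-\tau_2\,\phi_2\circ\Pi_2+\mathrm{const}$.
\end{lemma}
\pf
The function $\phi_j\circ\Pi_j$ is bounded, continuous, and harmonic off $\p B_j$. The reflection $R_j$ fixes $\p B_j$ and reverses its normal. So the normal derivative of $\phi_j\circ\Pi_j$ jumps there (exterior minus interior) by $-2\p_\nu\phi_j$. By \eqref{trans}, the normal derivative of $u$ jumps by $(k_j-1)\p_\nu u|^-=2\tau_j\p_\nu\phi_j$. Hence $u-H+\sum_j\tau_j\,\phi_j\circ\Pi_j$ and its normal derivative are continuous across both circles. This function is therefore harmonic in $\RR^2$. It is bounded, so it is constant by Liouville's theorem.
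\qed

Let $D=\p_x-i\p_y$. For real $\phi$ we have $|D\phi|=|\nabla\phi|$ and $D(\phi\circ T)=\Tcal D\phi$. For holomorphic $f$ we have $D\Re f=f'$. Write $\nabla H(p)=(a,b)$, so that $c_\Bn=r_*^2a$ and $c_\Bt=r_*^2b$.

\begin{lemma}\label{lem:eq}
On $\overline{B_1}$ we have
$$(I-\tau\Tcal)D\phi_1=(1+\tau_2)a-i(1-\tau_2)b+O(\|H\|\rho).$$
\end{lemma}
\pf
Restrict Lemma \ref{lem:rep} to each disk. Up to additive constants,
$$\phi_1=H-\tau_2\,\phi_2\circ R_2\quad\mbox{on }\overline{B_1},\qquad \phi_2=H-\tau_1\,\phi_1\circ R_1\quad\mbox{on }\overline{B_2}.$$
Eliminating $\phi_2$ gives $\phi_1-\tau\,\phi_1\circ T=H-\tau_2\,H\circ R_2+\mbox{const}$. We apply $D$ and obtain
$$(I-\tau\Tcal)D\phi_1(z)=DH(z)+\tau_2\,\overline{(DH)(R_2(z))}\,\frac{r_2^2}{(z-c_2)^2}.$$
For $z\in\overline{B_1}$ we have $|z-c_2|\ge c_2\ge\max(r_2,\alpha)$. Hence $|R_2(z)|\le\rho(z)$ by \eqref{R}, and
$$\frac{r_2^2}{(z-c_2)^2}=1+\frac{2c_2z-z^2-\alpha^2}{(z-c_2)^2}=1+O(\rho).$$
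The points $z$, $R_2(z)$ and $p$ lie in the convex hull of the disks, within distance $C\rho(z)$ of the origin. So $DH$ equals $a-ib+O(\|H\|\rho)$ at both $z$ and $R_2(z)$, and the lemma follows.
\qed

\section{Asymptotic estimates for $\nabla u$}

The part of the singular term that belongs to $B_j$ is the function on $\overline{B_j}$ given by
\begin{equation}\label{vdef}
v_j=\begin{cases}c_\Bn\Re q_j&\mbox{if }k_1,k_2>1,\\ c_\Bt\Im q_j&\mbox{if }k_1,k_2<1.\end{cases}
\end{equation}

\begin{prop}\label{prop:main}
For $j=1,2$, we have $|\nabla(\tau_j\phi_j+v_j)|\le C\|H\|$ on $\overline{B_j}$.
\end{prop}
\pf
Let $j=1$, and set
$$A=\begin{cases}(1+\tau_2)a&\mbox{if }k_1,k_2>1,\\ -i(1-\tau_2)b&\mbox{if }k_1,k_2<1.\end{cases}$$
This is one of the two constant terms in Lemma \ref{lem:eq}. The other has modulus at most $(1-|\tau_2|)\|H\|\le(1-\tau)\|H\|$. The function $E=D\phi_1-AS$ is continuous on $\overline{B_1}$, hence bounded, and Lemmas \ref{lem:lerch} and \ref{lem:eq} give
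$$|(I-\tau\Tcal)E|\le C\|H\|(\rho+1-\tau).$$
By Lemma \ref{lem:sum}, $|E|\le C\|H\|$. Since $L(\bar w)=\overline{L(w)}$, in both cases of \eqref{vdef} we have
$$v_1=\frac{r_*^2}{2}\,\tau_1\Re\{A\,L(w)\},\qquad\mbox{so}\qquad Dv_1=-\tau_1AS .$$
Thus $D(\tau_1\phi_1+v_1)=\tau_1E$, which proves the case $j=1$.

For $j=2$, apply this to the image of the whole problem under $z\mapsto-\bar z$, with the labels of the disks exchanged. The numbers $\alpha,r_*,\tau,\beta$ are unchanged, $(c_\Bn,c_\Bt)$ becomes $(-c_\Bn,c_\Bt)$, and $w(-\bar z)=1/\overline{w(z)}$. So the functions $\phi_1$ and $q_1$ of the new problem, evaluated at $-\bar z$, are $\phi_2(z)$ and $-\overline{q_2(z)}$. Its function $v_1$, evaluated at $-\bar z$, is therefore $v_2(z)$ in both cases.
\qed

The proof of Theorems \ref{thm1} and \ref{thm2} is now complete. For fixed radii, the argument also shows that only one component of $\nabla H(p)$ can cause blow-up, as in \cite{AKLLZ}, and that the rate is at most the one found in \cite{AKL,AKLLL}.

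\begin{cor}\label{cor}
If $k_1,k_2>1$, then
$$\|\nabla(u-H)\|_{L^\infty(\RR^2)}\le\frac{C\,|\nabla H(p)\cdot\Bn|}{1-\tau+\sqrt\ep}+C\|H\| .$$
If $0<k_1,k_2<1$, the same holds with $\Bt$ in place of $\Bn$.
\end{cor}
\pf
By \eqref{Sint}, \eqref{f1} and \eqref{f2}, $|S|\le C\min(1/\alpha,\,1/|\ln\mu|)$. Since $|\ln\mu|\ge\lambda(1-\tau)$, this is at most $C/(1-\tau+\sqrt\ep)$. So $D\phi_1=AS+E$ obeys the stated bound, and by symmetry so does $D\phi_2$. Lemma \ref{lem:rep} extends the bound to $\RR^2$.
\qed

\end{document}
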